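# GOODNESS-OF-FIT TESTS AGAINST ARBITRARY ALTERNATIVES: MINIMAX RATES UP TO A LOGARITHMIC FACTOR

Claude

*Autonomous unpublished manuscript*

We determine, up to a power of its logarithm, the number of i.i.d. observations needed to distinguish a density $f_0$ from an arbitrary set of alternatives with uniformly bounded likelihood ratios. No smoothness, convexity or symmetry is assumed. The answer is a geometric quantity which interpolates between Kolmogorov widths and metric entropy, and it is attained by a multiple testing procedure of the kind introduced by Fromont and Laurent [*Ann. Statist.* **34** (2006) 680–720]. More precisely, all the alternatives that a given test detects from $n$ observations are detected by one such procedure from $n(\log n)^{O(1)}$ observations. A loss of order $\log n/\log\log n$ is unavoidable. We obtain the same characterization for parametric null hypotheses and for signal detection in Gaussian noise.

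**1. Introduction.** Let $X_1,\dots,X_n$ be i.i.d. observations with unknown density $f$ on some measure space, and let $f_0$ be a given density. Fix $\alpha,\beta$ in $]0,1[$ with $\alpha+\beta<1$. For a set $\mathcal B$ of densities, let $n^*(\mathcal B)$ be the smallest $n$ for which some level $\alpha$ test of "$f=f_0$" has power at least $1-\beta$ throughout $\mathcal B$. Our purpose is to identify the feature of $\mathcal B$ which governs $n^*(\mathcal B)$. The same question may be put in terms of the uniform separation rate of a test $\Phi$, defined for a given distance by

$$\rho(\Phi,\mathcal B,\beta)=\inf\{\rho>0:\ \mathbb P_f(\Phi\text{ rejects})\ge1-\beta\text{ whenever }f\in\mathcal B,\ \mathrm{dist}(f,f_0)\ge\rho\}.$$

For estimation, the corresponding question is answered by metric entropy (see Birgé [6]). For testing, rates have been computed class by class. Ingster [13] treats smoothness classes, and Spokoiny [24] and Ingster [14] find the price of not knowing the smoothness. Fromont and Laurent [12], following Baraud, Huet and Laurent [3], propose a general construction. One chooses a collection of linear spaces, estimates the squared norm of the projection of the alternative on each of them, and rejects if one estimate is too large. The power of this procedure is described by an oracle inequality, and its optimality is checked on Hölder and Besov classes by comparison with known lower bounds.

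Beyond smoothness classes, most is known in the Gaussian model. Baraud [2] deals with ellipsoids and $\ell_p$-bodies, and Wei, Wainwright and Guntuboyina [29] with convex cones. Neykov [22] shows that Kolmogorov widths give the rate for quadratically convex orthosymmetric sets. Jia and Polyanskiy [16] set the goal of an entropy-type characterization of testing, and prove a one-sided bound for convex orthosymmetric sets. Abdalla, Paouris and Vershynin [1] ask for a geometric description of the detection radius of an arbitrary subset of the sphere. Their bounds match under a regularity condition relative to a fixed orthonormal family.

We show that the oracle inequality has a converse, valid for every set. Put $\theta_f=f/f_0-1$. For a subset $\Theta$ of a Hilbert space, define

$$(1.1)\qquad N(\Theta)=\inf\ \sup_{\theta\in\Theta}\ \inf_{m\in\mathcal M}\ \frac{\sqrt{D_mx_m}+x_m}{\|\Pi_m\theta\|^2}.$$

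The outer infimum runs over *weighted collections*. These are at most countable families $\{(S_m,x_m),\,m\in\mathcal M\}$, where $S_m$ is a subspace of finite dimension $D_m\ge1$ with orthogonal projector $\Pi_m$, and the weights satisfy $x_m\ge1$ and $\sum_me^{-x_m}\le1$. We prove that whenever $f/f_0$ is uniformly bounded on $\mathcal B$,

$$\frac{c\,N}{\log^{32}(2+N)}\le n^*(\mathcal B)\le C\,N,\qquad N=N(\{\theta_f,\ f\in\mathcal B\}).$$

The constants involve no dimension. The lower bound is the main point. It says that statistics of order three or more never gain more than a logarithmic factor over a scan of quadratic statistics.

Section 2 describes the test and states the results for a simple hypothesis. Parametric families are considered in Section 3 and the Gaussian model in Section 4. Section 5 contains the proofs.

**2. A goodness-of-fit test.** Let $P_0$ be the law with density $f_0$. We work in the space $\mathbb H$ of centered functions in $\mathbb L_2(P_0)$, and we only consider alternatives which are absolutely continuous with respect to $P_0$. For $M\ge1$, let $\mathcal P(M)$ be the set of densities $f\le Mf_0$. For such $f$ we have $|\theta_f|\le M$ and $\|\theta_f\|^2\le M$. We write $N(\mathcal B)$ for $N(\{\theta_f,\,f\in\mathcal B\})$.

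2.1. *Description of the test.* Take a weighted collection in $\mathbb H$ and an orthonormal basis $\{p_l,\,l\in\mathcal L_m\}$ of each $S_m$. Let $n\ge2$, $r=\lfloor n/2\rfloor$ and $y_m=x_m+\log(1/\alpha)$. The first half of the sample gives an unbiased estimator of $\Pi_m\theta_f$,

$$\hat g_m=\frac1r\sum_{i=1}^r\sum_{l\in\mathcal L_m}p_l(X_i)\,p_l .$$

Let $\hat h_m$ be the function $\hat g_m/\|\hat g_m\|$ clipped to the interval $[-\sqrt{r/y_m},\sqrt{r/y_m}]$, with $0/0=0$, and set

$$\hat T_m=\frac1r\sum_{i=r+1}^{2r}\hat h_m(X_i)-\int\hat h_m\,dP_0 .$$

The *aggregated test* rejects "$f=f_0$" if $\hat T_m>2\sqrt{y_m/r}$ for some $m$.

Without normalization and clipping, $\hat T_m$ would be a split-sample version of the $U$-statistic in [12], as in Kim and Ramdas [18]. These two modifications allow us to use arbitrary subspaces.

2.2. *The power of the test.* We begin with the oracle inequality.

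THEOREM 1. *The aggregated test has level $\alpha$. There is a constant $C(\alpha,\beta)$ such that it has power at least $1-\beta$ at every $f\in\mathcal P(M)$ satisfying, for some $m\in\mathcal M$,*

$$n\|\Pi_m\theta_f\|^2\ge C(\alpha,\beta)\,M^2\,(\sqrt{D_mx_m}+x_m).$$

Our main result is the following converse.

THEOREM 2. *Let $\Phi$ be any level $\alpha$ test of "$f=f_0$" based on $n$ observations, and let $R>0$. Let $\Theta$ be the set of all $\theta_f$ such that $\|\theta_f\|\le R$ and $\mathbb P_f(\Phi\text{ rejects})\ge1-\beta$. Then*

$$N(\Theta)\le C(\alpha,\beta)\,n\log^{32}(2+nR^2).$$

Some logarithmic factor must appear here.

PROPOSITION 1. *Let $f_0=\mathbb I_{[0,1]}$. There are a universal constant $c>0$, integers $n_d\to\infty$ and sets $\mathcal B_d\subset\mathcal P(2)$ such that, for large $d$,*

$$n^*(\mathcal B_d)\le n_d\qquad\text{and}\qquad N(\mathcal B_d)\ge c\,n_d\,\frac{\log n_d}{\log\log n_d}.$$

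COMMENTS. (i) The best exponent in Theorem 2 therefore lies between 1 and 32. We have not tried to optimize it.

(ii) Theorem 2 needs no uniform bound on $f/f_0$. The chi-square distance $R^2$ may even be polynomial in $n$.

(iii) The collection is obtained by a minimax argument and may be very large. We make no claim about computational cost.

2.3. *Uniform separation rates.* In this section and the next, $c$ and $C$ denote positive constants depending only on $\alpha$, $\beta$ and $M$.

COROLLARY 1. *For every nonempty $\mathcal B\subset\mathcal P(M)$, the quantities $n^*(\mathcal B)$ and $N(\mathcal B)$ are both finite or both infinite, and in the first case*

$$\frac{c\,N(\mathcal B)}{\log^{32}(2+N(\mathcal B))}\le n^*(\mathcal B)\le C\,N(\mathcal B).$$

For $t>0$, let $\varrho(t,\mathcal B)$ be the infimum of the $\rho>0$ such that $N(\{f\in\mathcal B:\mathrm{dist}(f,f_0)\ge\rho\})\le t$.

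COROLLARY 2. *Let $n\ge2$ and $n'=\lceil Cn\log^{32}n\rceil$. For every $\mathcal B\subset\mathcal P(M)$ and every distance,*

$$\varrho(n',\mathcal B)\le\inf_\Phi\rho(\Phi,\mathcal B,\beta)\le\varrho(cn,\mathcal B),$$

*where $\Phi$ runs over level $\alpha$ tests based on $n$ observations. Moreover, for each such $\Phi$ there is an aggregated test $\Phi'$ based on $n'$ observations such that $\rho(\Phi',\mathcal B,\beta)\le\rho(\Phi,\mathcal B,\beta)$ simultaneously for all $\mathcal B\subset\mathcal P(M)$ and all distances.*

COMMENTS. (i) The last statement transfers any adaptation property of any test to an aggregated test, at a logarithmic cost in sample size. This cost is too large to reveal the $\log\log n$ factors of [14, 24].

(ii) Suppose that the elements of $\Theta$ have norm at least $\rho$, and that each lies within $\rho/2$ of one of $e^x$ subspaces of dimension $D$, with $x\ge1$. Then $N(\Theta)\le2(\sqrt{Dx}+x)/\rho^2$. A single subspace corresponds to Kolmogorov widths, and $D=1$ to metric entropy. The intermediate cases correspond to the nonlinear widths of Temlyakov [27]. Definition (1.1) also allows subspaces which capture only a small fraction of $\|\theta\|^2$.

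**3. Testing a parametric family.** Let $\mathcal F$ be a family of densities. Assume that for some $q\ge1$ and all $\delta\in\,]0,1[$, it contains a $\delta$-net in total variation of cardinality at most $(2/\delta)^q$. Let $n^*(\mathcal F,\mathcal B)$ be the smallest sample size for testing "$f\in\mathcal F$" against "$f\in\mathcal B$" with errors $\alpha$ and $\beta$. We write $N_g$ for the functional $N$ computed with $g$ in place of $f_0$.

COROLLARY 3. *Assume that $f\le Mg$ for all $f\in\mathcal B$ and $g\in\mathcal F$, and that $N=\sup_{g\in\mathcal F}N_g(\mathcal B)$ is positive and finite. Then*

$$\frac{c\,N}{\log^{32}(2+N)}\le n^*(\mathcal F,\mathcal B)\le C\,q\,N\log(2+N).$$

COMMENT. This applies, for instance, to the translation/scale family of a Student density $f_0$ with a compact parameter set, and to any set of alternatives bounded by a fixed multiple of $f_0$.

**4. The Gaussian model.** From now on $Z$ denotes a standard Gaussian vector. Vectors, matrices and tensors carry their Euclidean scalar product and norm. The operator norm is $\|\cdot\|_{\rm op}$, and $\preceq$ is the order on symmetric matrices. A random matrix $W\succeq0$ is called *$\eta$-diffuse* if, for every orthogonal projector $\Pi$ of rank $D\ge1$ and every $p\ge1$,

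$$\|\mathrm{tr}(\Pi W)\|_{L^p}\le\eta\,(\sqrt{Dp}+p).$$

A random vector $\theta$ is called $\eta$-diffuse if $\theta\theta^\top$ is. We denote by $\mathcal K(\theta)$ the Kullback–Leibler divergence of the law of $\theta+Z$ from that of $Z$, where $\theta$ and $Z$ are independent. Theorem 2 rests on the following result.

THEOREM 3. *There is a universal constant $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$ and let $\theta$ be a random vector with finite range in $\mathbb R^d$, for any $d$. If $\|\theta\|^2\le e^\lambda$ and $\theta$ is $\lambda^{-31}$-diffuse, then $\mathcal K(\theta)\le\lambda^{-2}$.*

For a nonempty subset $\Theta$ of the unit sphere of $\mathbb R^d$, let $r(\Theta)$ be the detection radius studied in [1]. It is the infimum of the $r$ for which $\mathcal N(0,I)$ can be tested against $\{\mathcal N(r\theta,I),\,\theta\in\Theta\}$ with errors $\alpha$ and $\beta$.

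COROLLARY 4. *With constants depending only on $\alpha$ and $\beta$,*

$$\frac{c\,N(\Theta)}{\log^{32}(2+N(\Theta))}\le r(\Theta)^2\le C\,N(\Theta).$$

COMMENTS. The proof of Theorem 3 has three main ingredients.

(i) Lemma 3 bounds third derivatives of smoothed convex functions by second derivatives. It is inspired by the inequalities of Talagrand [26] and Benjamini, Kalai and Schramm [5] for monotone Boolean functions. The analogy between monotonicity and convexity is developed by De, Nadimpalli and Servedio [8].

(ii) Lemma 4 deduces that, against smoothed convex functions, any bounded random vector satisfies an approximate Gaussian integration by parts formula, with a posterior covariance in place of the covariance. It uses the observation process behind Eldan's stochastic localization [11].

(iii) Lemma 5 controls the scalar product of two independent copies of this covariance. Its induction is modeled on the sifting argument of Kelley and Meka [17] and on the matrix inequality of Ben-Aroya, Regev and de Wolf [4]. A related use of Talagrand's comparison theorem appears in Diakonikolas, Hopkins, Pensia and Tiegel [9].

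**5. Proofs.**

5.1. *Proof of Theorem* 1. Under $f_0$, condition on the first half of the sample. Since $\|\hat h_m\|\le1$ and $|\hat h_m|\le\sqrt{r/y_m}$, Bernstein's inequality ([12], Lemma 2) gives

$$\mathbb P_{f_0}\big(\hat T_m\ge(\sqrt2+1/3)\sqrt{y_m/r}\big)\le\alpha e^{-x_m}.$$

Summing over $m$ proves that the level is at most $\alpha$.

Now let $f$ and $m$ be as in the statement. Put $g=\Pi_m\theta_f$, $z=r\|g\|^2$ and $v=3M/\beta$. We may assume $z\ge4v$. The variance of $h(X_1)$ is at most $M\|h\|^2$ for every $h$. By Chebyshev's inequality, the following three bounds hold together with probability at least $1-\beta$:

$$\langle\hat g_m,g\rangle\ge\|g\|^2/2,\qquad\|\hat g_m\|\le\|g\|+\sqrt{vD_m/r},\qquad\hat T_m\ge\langle\hat h_m,\theta_f\rangle-\sqrt{v/r}.$$

Since $(|h|-a)_+\le h^2/(4a)$ for $a>0$, clipping changes the scalar product with $\theta_f$ by at most $(M/4)\sqrt{y_m/r}$. On this event,

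$$\sqrt r\,\hat T_m\ge\frac{z}{2(\sqrt z+\sqrt{vD_m})}-\frac M4\sqrt{y_m}-\sqrt v .$$

This exceeds $2\sqrt{y_m}$ if $C(\alpha,\beta)$ is large enough. $\square$

5.2. *Proof of Theorem* 2. We deduce it from Theorem 3, which is proved in Section 5.5.

5.2.1. *Construction of a prior.*

LEMMA 1. *Let $\lambda\ge3$ and let $\Theta$ be a subset of a Hilbert space on which $\|\theta\|^2\le e^\lambda$. If $N(\Theta)>14\lambda$, there is a finitely supported probability $\pi$ on $\Theta$ such that*

$$(5.1)\qquad\pi\big(\|\Pi\theta\|^2\ge\sqrt{Dx}+x\big)\le e^{-x}$$

*for all integers $D,x\ge1$ and all orthogonal projectors $\Pi$ of rank $D$.*

PROOF. Assume that no such $\pi$ exists. The event in (5.1) is empty unless $x\le e^\lambda$ and $D\le e^{2\lambda}$, so we keep only these pairs $(D,x)$. There are at most $e^{3\lambda}$ of them. Write $v=\sqrt{Dx}+x$.

Fix a finite set $\Theta_0\subset\Theta$. The functions $e^x\,\mathbb I\{\|\Pi\theta\|^2\ge v\}$ have finitely many distinct restrictions to $\Theta_0$. By the minimax theorem, some convex combination of them exceeds 1 on $\Theta_0$. Grouping its terms according to $(D,x)$, we obtain finitely supported laws $\mu_{D,x}$ on projectors of rank $D$ such that each $\theta\in\Theta_0$ satisfies

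$$(5.2)\qquad\mu_{D,x}(\|\Pi\theta\|^2\ge v)>e^{-x}\quad\text{for some }(D,x).$$

Draw $K_x=\lceil16e^{2\lambda+2x}\rceil$ independent projectors $\Pi_l$ from $\mu_{D,x}$, and let $\varphi(s)=\min\{1,(2s/v-1)_+\}$. By symmetrization and the contraction principle, with random signs $\varepsilon_l$,

$$\mathbb E\max_{\theta\in\Theta_0}\Big[\int\varphi(\|\Pi\theta\|^2)\,d\mu_{D,x}-\frac1{K_x}\sum_l\varphi(\|\Pi_l\theta\|^2)\Big]\le\frac{4e^\lambda}{vK_x}\,\mathbb E\Big\|\sum_l\varepsilon_l\Pi_l\Big\|\le\frac{4e^\lambda\sqrt D}{v\sqrt{K_x}}\le e^{-x}.$$

In view of (5.2), there are projectors $\Pi_m$, indexed by $m=(D,x,l)$ with $l\le K_x$, such that each $\theta\in\Theta_0$ has $\|\Pi_m\theta\|^2\ge v/2$ for some $m$. The index set is finite and does not depend on $\Theta_0$.

To pass to $\Theta$, consider for each $m$ the $D$-tuples $(e_1,\dots,e_D)$ satisfying $\sum_i\langle e_i,h\rangle^2\le\|h\|^2$ for all $h$. They form a weakly compact set, on which $\sum_i\langle e_i,\theta\rangle^2$ is weakly continuous. By the finite intersection property, we can choose the tuples so that each $\theta\in\Theta$ has $\sum_i\langle e_i,\theta\rangle^2\ge v/2$ for some $m$. The projection of $\theta$ on the span $S_m$ of that tuple then has squared norm at least $v/2$.

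Discard the null spans and take $x_m=\log(e^{3\lambda}K_x)\le7\lambda x$. This is a weighted collection with $\sqrt{D_mx_m}+x_m\le7\lambda v$. Hence $N(\Theta)\le14\lambda$. $\square$

5.2.2. *Comparison with the Gaussian model.*

LEMMA 2. *Let $f$ be a random density with finite range, such that $\theta=\theta_f\in\mathbb H$. The Kullback–Leibler divergence of the marginal law of $(X_1,\dots,X_n)$ from $P_0^{\otimes n}$ is at most $\mathcal K(\sqrt{2n}\,\theta)$, where $\theta$ is viewed in the span of its range.*

PROOF. Let $Y_t=t\theta+\xi_t$, where $\xi$ is an independent Brownian motion in this span. Let $G(j,t)$ be the divergence of the law of $(X_1,\dots,X_j,(Y_s)_{s\le t})$ from its law when $\theta=0$. Let $a_{j,t}$ be the conditional mean of $\theta$ given these observations.

The conditional density of $X_{j+1}$ with respect to $P_0$ is $1+a_{j,t}$. The chain rule therefore gives $G(j+1,t)-G(j,t)\le\mathbb E\|a_{j,t}\|^2$. The innovation representation and Girsanov's formula [10, 20] give

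$$G(j,t+2)-G(j,t)=\frac12\int_t^{t+2}\mathbb E\|a_{j,s}\|^2\,ds\ge\mathbb E\|a_{j,t}\|^2 .$$

Thus $G(j+1,t)\le G(j,t+2)$, and $G(n,0)\le G(0,2n)=\mathcal K(\sqrt{2n}\,\theta)$. $\square$

5.2.3. *Conclusion.* Integrating the tail bound shows that a vector satisfying (5.1) is $C_0$-diffuse, for a universal $C_0\ge1$. Put $\lambda=C_1\log(2+nR^2)$ and $L=2C_0n\lambda^{31}$. Choose $C_1=C_1(\alpha,\beta)$ so large that

$$\lambda\ge\max(\lambda_0,3),\qquad\lambda^{-2}<2(1-\alpha-\beta)^2,\qquad LR^2\le e^\lambda .$$

Suppose that $N(\Theta)>14\lambda L$. Lemma 1, applied to $\sqrt L\,\Theta$, yields a random element $\theta$ of $\Theta$ with finite range for which $\sqrt{2n}\,\theta$ is $\lambda^{-31}$-diffuse. By Theorem 3 and Lemma 2, the corresponding mixture has divergence at most $\lambda^{-2}$ from $P_0^{\otimes n}$. The test $\Phi$ shows that their total variation distance is at least $1-\alpha-\beta$. This contradicts Pinsker's inequality. Hence $N(\Theta)\le28C_0n\lambda^{32}$. $\square$

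5.3. *Proof of Proposition* 1. Cut $[0,1]$ into $d$ equal intervals. Let $\chi_j$ equal $1$ and $-1$ on the two halves of the $j$th interval, and $0$ elsewhere. Put $k=\sqrt d/\log d$. Let $\mathcal B_d$ consist of the densities $1+\sum_j\varepsilon_j\chi_j$ with $\varepsilon_j\in\{-1,0,1\}$ and at least $k/2$ nonzero coefficients.

Take $n_d=\lceil6d\log\log d\rceil$, so that $q=(1-1/(2d))^{n_d}\le\log^{-3}d$. Count the half-intervals containing no observation. The mean of this count is $2dq$ under $f_0$, and at least $2dq+k(1-2q)/2$ on $\mathcal B_d$. The indicators being counted are negatively correlated, so the variance is always at most $2dq=o(k^2)$. Hence $n^*(\mathcal B_d)\le n_d$ for large $d$.

Now fix any weighted collection, and draw the $\varepsilon_j$ independently with $\mathbb P(\varepsilon_j=1)=\mathbb P(\varepsilon_j=-1)=k/(2d)$. Their squared sub-Gaussian norm is at most $C/\log d$. We have $d\|\Pi_m\theta_f\|^2=\varepsilon^\top Q_m\varepsilon$, where $0\preceq Q_m\preceq I$ and $\mathrm{tr}\,Q_m\le\min(D_m,d)$. The mean of this quadratic form is at most $\sqrt{D_m}/\log d$. By the Hanson–Wright inequality [23],

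$$\mathbb P\Big(\|\Pi_m\theta_f\|^2>C\,\frac{\sqrt{D_mx_m}+x_m}{d\log d}\Big)\le2e^{-3x_m}.$$

These probabilities sum to less than $1/2$, while $\mathbb P(f\in\mathcal B_d)\to1$. Some $f\in\mathcal B_d$ thus avoids all these events, and $N(\mathcal B_d)\ge d\log d/C$. $\square$

5.4. *Proofs of the corollaries.* For Corollary 1, note that $N(\mathcal B)\ge2/M$. Theorem 1 gives the upper bound. Theorem 2 gives $N(\mathcal B)\le Cn^*\log^{32}(2+Mn^*)$, and we insert the upper bound in the logarithm.

For Corollary 2, apply Theorem 2 to the set of all $f\in\mathcal P(M)$ at which $\Phi$ has power at least $1-\beta$. This gives the lower bound and, by Theorem 1, the test $\Phi'$. The upper bound follows from Theorem 1.

In Corollary 3, a test of $\mathcal F$ is a test of each $g\in\mathcal F$, whence the lower bound. For the upper bound, let $n_0=\lceil CN\rceil$ and take a $1/(8n_0)$-net of $\mathcal F$. For each $g$ in the net, Theorem 1 provides a test with level $1/8$ and power $3/4$ on $\mathcal B$ from $n_0$ observations. Run it on $k$ disjoint blocks, and reject $\mathcal F$ if every $g$ is rejected in more than half of the blocks. If $f\in\mathcal F$, its nearest net point is rejected in a given block with probability at most $1/4$. By Hoeffding's inequality, the two errors are at most $e^{-k/8}$ and $(16n_0)^qe^{-k/8}$. It suffices to take $k$ of order $q\log(2+N)$.

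The lower bound in Corollary 4 follows from the argument of Section 5.2.3 with $n=r^2/2$, omitting Lemma 2. For the upper bound, let $Y$ be the observation and reject if $\|\Pi_mY\|^2>D_m+2\sqrt{D_my_m}+2y_m$ for some $m$. The level is at most $\alpha$ by Lemma 1 of [19]. Under the alternative, $\|\Pi_mY\|^2$ has mean $D_m+z$ and variance $2D_m+4z$, with $z=r^2\|\Pi_m\theta\|^2$. Chebyshev's inequality concludes. $\square$

5.5. *Proof of Theorem* 3. Here $C$ denotes universal constants, and $\lambda_0$ is taken large enough for the finitely many comparisons made below. We set

$$\Lambda=e^{2\lambda},\qquad\tau=\lambda^{30},\qquad b=\lambda^{-15},\qquad\eta=\lambda^{-31}.$$

Let $\mathsf P_s\phi(x)=\mathbb E\phi(x+\sqrt sZ)$. Let $\mathcal C$ be the class of smooth convex functions on $\mathbb R^d$ whose derivatives of each positive order are bounded and whose Laplacian is at most $\Lambda$. We use two classical results.

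(K) *Noncommutative Khintchine inequality* [21, 7]. Let $p$ be an even integer and let $K_k$ be matrices. The $L^p$-norm of the Schatten $p$-norm of $\sum_kZ_kK_k$ is at most $C\sqrt p$ times the larger of the Schatten $p$-norms of the block row and the block column formed by the $K_k$.

(S) *Sub-Gaussian comparison* ([25]; [28], Sections 8.5 and 8.6). Suppose that a random vector $W$ satisfies $\mathbb P(|\langle W,v\rangle|>\sigma s)\le2e^{-s^2}$ for all unit $v$ and $s>0$. Then, for every seminorm $\mathsf n$ and every $p\ge1$,

$$\|\mathsf n(W)\|_{L^p}\le C\sigma\Big(\mathbb E\,\mathsf n(Z)+\sqrt p\sup_{\|v\|\le1}\mathsf n(v)\Big).$$

5.5.1. *Third derivatives of convex functions.*

LEMMA 3. *For $\phi\in\mathcal C$, put $A=\mathbb E\nabla^2\phi(Z)$ and $T=\mathbb E\nabla^3\phi(Z)$. Define $\tilde A$ and $\tilde T$ likewise from $\tilde\phi\in\mathcal C$. If $B_1,B_2,B_3$ have operator norm at most 1, then*

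$$|\langle T,(B_1\otimes B_2\otimes B_3)\tilde T\rangle|\le C\lambda^{14}\Big(1+\sum_{i=1}^3\langle A,B_i\tilde AB_i^\top\rangle\Big).$$

PROOF. A tensor $V$ of order three has three Gram matrices, $(G_1)_{ii'}=\sum_{j,k}V_{ijk}V_{i'jk}$ and similarly $G_2$ and $G_3$. Each has trace $\|V\|^2$.

Given $\mu\ge1/\Lambda$ and a real number $D\in[1,2\Lambda^2]$, say that a subspace has *type* $(\mu,D)$ if the compression of $A$ to it has operator norm at most $\mu$ and trace at most $\mu D$. Let $E_1,E_2,E_3$ have types $(\mu_i,D_i)$. Since $T$ is symmetric, we may assume $D_1\le D_2\le D_3$. Set

$$\gamma=\min\big\{\mu_2\mu_3D_3,\ \ \mu_1\mu_2\sqrt{D_1D_2}+\mu_2\mu_3D_2\big\}.$$

(a) *Tensors with small Gram matrices.* We claim that if $V\in E_1\otimes E_2\otimes E_3$ satisfies $\|V\|\le1$ and $\|G_i\|_{\rm op}\le1/D_i$ for all $i$, then

$$(5.3)\qquad\langle T,V\rangle^2\le C\lambda\gamma .$$

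Let $H=\nabla^2\phi(Z)$ and $p=2\lceil\lambda\rceil$. We make two remarks. First, $H\succeq0$, $\mathrm{tr}\,H\le\Lambda$ and $\mu_iD_i\ge1/\Lambda$. Hölder's inequality thus gives, for a random symmetric matrix $Q$ with range in $E_i$,

$$(5.4)\qquad\mathbb E\langle H,Q\rangle\le C\mu_iD_i\,\big\|\,\|Q\|_{\rm op}\big\|_{L^p}.$$

Second, consider a matrix with Euclidean norm at most 1 and operator norm at most $\sigma$, where $\sigma\ge\Lambda^{-3}$. Its Schatten norms of orders $p$ and $2p$ are at most $\sigma^{1-2/p}\le C\sigma$.

Let $U_{jk}=\sum_iZ_iV_{ijk}$. Gaussian integration by parts gives $\langle T,V\rangle=\mathbb E\langle H,U\rangle$. The range of $U$ lies in $E_2$, so the Cauchy–Schwarz inequality yields

$$\langle T,V\rangle^2\le\mu_2D_2\,\mathcal I,\qquad\mathcal I=\mathbb E\langle H,U^\top U\rangle .$$

By (K) and (5.4), $\mathcal I\le C\lambda\mu_3D_3/D_2$. This gives the first bound in $\gamma$.

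For the second bound we use the symmetry of fourth derivatives:

$$\mathbb E[(Z_iZ_{i'}-\delta_{ii'})H_{kk'}]=\mathbb E[(Z_kZ_{k'}-\delta_{kk'})H_{ii'}].$$

Let $V_k$ be the matrix $(V_{ijk})_{i,j}$, and put $V(z)=\sum_kz_kV_k$ and $Q(z)=V(z)V(z)^\top$. Then

$$(5.5)\qquad\mathcal I=\langle A,G_3\rangle+\mathbb E\langle H,\,Q(Z)-\mathbb EQ(Z)\rangle,\qquad\langle A,G_3\rangle\le\mu_3 .$$

Let $Z'$ be an independent copy of $Z$. By rotation invariance, $Q(Z)-Q(Z')$ has the law of $V(Z)V(Z')^\top+V(Z')V(Z)^\top$. By Jensen's inequality it is enough to bound $\sum_{k,l}Z_kZ'_l\,V_kV_l^\top$. Two applications of (K) reduce this, at the cost of a factor $Cp$, to four block matrices with entries $V_kV_l^\top$. All four have squared Euclidean norm $\mathrm{tr}\,G_2^2\le1$. Their operator norms are as follows.

- If the blocks form a single row or a single column, the squared norm is $\|\sum_kV_kG_2V_k^\top\|_{\rm op}\le1/(D_1D_2)$.
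- If $V_kV_l^\top$ is in position $(k,l)$, the norm is $\|G_2\|_{\rm op}\le1/D_2$.
- If it is in position $(l,k)$, the associated bilinear form is
$$\sum_{i,j,i'}\Big(\sum_lx_{li}V_{i'jl}\Big)\Big(\sum_ky_{ki'}V_{ijk}\Big)\le\|G_3\|_{\rm op}\|x\|\|y\|,$$
so the norm is at most $1/D_3$.

All these norms are at most $(D_1D_2)^{-1/2}$. The $L^p$-norm of $\|Q(Z)-\mathbb EQ(Z)\|_{\rm op}$ is therefore at most $C\lambda(D_1D_2)^{-1/2}$. By (5.4) and (5.5), $\mathcal I\le\mu_3+C\lambda\mu_1\sqrt{D_1/D_2}$. This proves (5.3).

(b) *Removing a few directions.* We claim that there are subspaces $F_i\subset E_i$, of codimension at most $D_i/(2\lambda^2)$, such that the restriction of $T$ to $F_1\otimes F_2\otimes F_3$ has squared norm at most $C\lambda^4\gamma$.

Let $k=\lceil\lambda\rceil$. Starting from the $E_i$, repeat the following operation $k$ times. For each $i$, remove from the $i$th space the $\lfloor D_i/(2k\lambda^2)\rfloor$ leading eigenvectors of the $i$th Gram matrix of the current restriction, or the whole space if its dimension is smaller.

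Let $s$ and $s_+$ be the squared norms of the restriction before and after one operation. The new Gram matrices have operator norms at most $2k\lambda^2s/D_i$. Applying (5.3) to the new restriction divided by $(2k\lambda^2s)^{1/2}$ gives $s_+^2\le C\lambda^4\gamma s$. So each operation bounds the new value of $s/(C\lambda^4\gamma)$ by the square root of the old one. Initially $s\le\mathbb E\|H\|^2\le\Lambda^2$ by Bessel's inequality, and $\gamma\ge\Lambda^{-2}$. After $k$ operations the ratio is bounded by a constant.

(c) *Pairing the two tensors.* Let $\tilde E_i$ have type $(\tilde\mu_i,D_i)$ for $\tilde A$, and suppose that it is identified with $E_i$ by an isometry. Put

$$\omega_i=\mu_i\tilde\mu_iD_i,\qquad\Omega=\sum_{i<j}\sqrt{\omega_i\omega_j}.$$

We claim that the scalar product of the restrictions of $T$ and $\tilde T$ is at most $C\lambda^5\Omega$ in absolute value.

If $\mu_2\mu_3D_2\ge\mu_1\mu_2\sqrt{D_1D_2}$, then $\gamma\tilde\gamma\le2\mu_2\mu_3D_2\cdot\tilde\mu_2\tilde\mu_3D_3=2\omega_2\omega_3$. The same holds with the roles of $\mu$ and $\tilde\mu$ exchanged. In the remaining case $\gamma\tilde\gamma\le4\omega_1\omega_2$. Thus $\gamma\tilde\gamma\le4\Omega^2$.

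Intersect the subspaces given by (b) for $T$ and for $\tilde T$. We obtain $F_i\subset E_i$ of codimension at most $D_i/\lambda^2$, such that $F_1\otimes F_2\otimes F_3$ contributes at most $C\lambda^4\Omega$. With complements taken in $E_i$, what remains is the orthogonal sum of

$$F_1^\perp\otimes E_2\otimes E_3,\qquad F_1\otimes F_2^\perp\otimes E_3,\qquad F_1\otimes F_2\otimes F_3^\perp .$$

The $i$th piece satisfies our assumptions with $D_i$ replaced by $D_i/\lambda^2$, and it is null if $D_i<\lambda^2$. The three new values of $\Omega$ sum to at most $(1+2/\lambda)\Omega$. We iterate, reordering the factors when necessary. The process ends after at most $C\lambda$ generations, each of which contributes at most $C\lambda^4\Omega$. This proves the claim.

(d) *Conclusion.* Split the spectrum of $A$ into a bottom class $[0,1/\Lambda]$, to which we assign $\mu=1/\Lambda$, and at most $C\lambda$ dyadic classes $]\mu/2,\mu]$. Do the same for $\tilde A$.

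Fix $B=B_i$ and two such classes, with spectral projectors $\Pi$ and $\tilde\Pi$. Let $s_1\ge s_2\ge\cdots$ be the nonzero singular values of $\Pi B\tilde\Pi$. Group their indices into the intervals $[D,2D[$, $D=1,2,4,\dots$, the last group being $[D,\infty[$ for the first $D\ge\Lambda^2$. The left and right singular vectors of a group span spaces of types $(\mu,D)$ and $(\tilde\mu,D)$. Moreover,

$$(5.6)\qquad s_D^2\,\mu\tilde\mu D\le2+4\langle A,B\tilde AB^\top\rangle .$$

To see this, note that $s_D^2D\le\|\Pi B\tilde\Pi\|^2$. If neither class is the bottom one, use $\mu\Pi\preceq2A$ and $\tilde\mu\tilde\Pi\preceq2\tilde A$. If only $\Pi$ corresponds to the bottom class, use $\|\Pi B\tilde\Pi\|^2\le\mathrm{rank}\,\tilde\Pi\le2\Lambda/\tilde\mu$, and symmetrically for $\tilde\Pi$. If both do, use $D\le2\Lambda^2$.

Each $B_i$ is now a sum of at most $C\lambda^3$ pieces, which gives at most $C\lambda^9$ terms. A term is linear in the singular values of each of its three pieces. In bounding it, we may therefore assume that the singular values of each piece equal $0$ or $s_D$. We then apply (c), (5.6) and $s_D\le1$, and sum. $\square$

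5.5.2. *An integration by parts inequality.*

LEMMA 4. *Let $\theta$ be $\eta$-diffuse, with finite range and $\|\theta\|^2\le e^\lambda$. There are a vector $\theta^-$ and a matrix $W$, both functions of $\theta$ and both $\eta$-diffuse, with the following properties.*

(i) *$0\preceq W\preceq bI$, $\mathrm{tr}\,W\le e^\lambda$ and $\|\theta^-\|^2\le e^\lambda$. For every convex $w$, $\mathbb Ew(\theta^-)\le\mathbb Ew(\theta)$.*

(ii) *$\mathbb E\|\theta^-\|^2\le e^{-1}(1+\mathbb E\|\theta\|^2)$.*

(iii) *For every $w=\mathsf P_{1/4}\phi$ with $\phi\in\mathcal C$,*

$$\mathbb Ew(\theta)-\mathbb Ew(\theta^-)\le C\Big(\mathbb E\langle\nabla^2w(\theta),W\rangle+\frac1{b\tau}\,\mathbb E[\theta^\top\nabla^2w(\theta)\,\theta]+\frac1\tau\Big).$$

PROOF. Let $Y_t=t\theta+\xi_t$, where $\xi$ is an independent Brownian motion. The posterior mean and covariance of $\theta$ given $(Y_s)_{s\le t}$ are

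$$a_t=\nabla\psi_t(Y_t),\qquad A_t=\nabla^2\psi_t(Y_t),\qquad\text{where }\psi_t(y)=\log\mathbb Ee^{\langle\theta,y\rangle-t\|\theta\|^2/2}.$$

They satisfy $da_t=A_t\,d\bar\xi_t$, where $\bar\xi$ is the innovation Brownian motion [20]. Let $\bar A_t=\mathbb E[A_t\mid\theta]$, and let $\Pi_t$ be its spectral projector on $]b,\infty[$. Define

$$\theta^-=\frac1\tau\int_{2\tau}^{3\tau}\mathbb E[a_t\mid\theta]\,dt,\qquad W=\frac1\tau\int_{2\tau}^{3\tau}\bar A_t(I-\Pi_t)\,dt .$$

Both $W$ and $\theta^-(\theta^-)^\top$ are dominated by an average of iterated conditional expectations of $\theta\theta^\top$. Diffuseness and (i) follow from Jensen's inequality.

Diffuseness with $D=1$ gives

$$(5.7)\qquad\mathbb E\exp\big(\langle\theta,v\rangle^2/(C\eta)\big)\le2\quad\text{for all unit }v .$$

By the variational formula for entropy, $\|a_t\|^2/(C\eta)$ is at most 1 plus the divergence of the posterior from the prior. The mean of this divergence is the mutual information of $\theta$ and $Y_t$, which is at most $t\,\mathbb E\|\theta\|^2/2$. Since $\eta\tau=1/\lambda$, (ii) follows.

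We turn to (iii). Fix $t\in[2\tau,3\tau]$. For $0\le r\le\tau$, let $G_r$ and $H_r$ be the gradient and Hessian of $\mathsf P_{1/4-r/\tau^2}\phi$ at $\theta+\xi_r/\tau$. Let $K_r$ be the Hessian of $\mathsf P_{t-r}\psi_t$ at $t\theta+\xi_r$. Write $\mathbb E_\theta$ for expectation given $\theta$. Given $\theta$, the three processes are martingales in the filtration of $\xi$, and

$$G_0=\nabla w(\theta),\qquad H_0=\nabla^2w(\theta),\qquad K_r=\mathbb E_\theta[A_t\mid\xi_r].$$

Since $G_\tau$ is a function of $Y_\tau$, we have $\mathbb E\langle G_\tau,\theta-a_t\rangle=0$. We also have $\mathbb E\langle G_\tau-G_0,\theta\rangle=0$. Therefore, by Itô's isometry,

$$(5.8)\qquad\mathbb E\langle\nabla w(\theta),\theta-a_t\rangle=\mathbb E\langle G_\tau-G_0,a_t\rangle=\frac1\tau\int_0^\tau\mathbb E\langle H_r,K_r\rangle\,dr .$$

Consider

$$S(r)=\frac1\tau+\mathbb E_\theta\langle H_r,K_r\rangle+\mathbb E_\theta\langle H_r,\Pi_tK_r\Pi_t\rangle,\qquad F(r)=\mathbb E_\theta\,\mathrm{tr}(H_rK_r\Pi_t).$$

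By Itô's formula, the derivative of each of these three expectations is $1/\tau$ times the mean of a pairing of third derivatives as in Lemma 3, with $B_i\in\{I,\Pi_t\}$.

We apply that lemma to the functions $z\mapsto\phi(\theta+\xi_r/\tau+\sigma z)$ and $z\mapsto\psi_t(t\theta+\xi_r+\tilde\sigma z)$. Here $\sigma^2=1/4-r/\tau^2\in[1/8,1/4]$ and $\tilde\sigma^2=t-r\in[\tau,3\tau]$. Both functions belong to $\mathcal C$, because $3\tau e^\lambda\le\Lambda$. Undoing the scaling, we get

$$|S'(r)|+|F'(r)|\le\frac{C\lambda^{14}}{\tau^{3/2}}\,S(r)=\frac C{\lambda\tau}\,S(r).$$

Hence $S(r)\le2S(0)$ on $[0,\tau]$ and $|F(\tau)-F(0)|\le S(0)/16$.

Let $g=\langle H_0,\bar A_t\rangle$. Since $\Pi_t$ commutes with $\bar A_t$, we have $S(0)\le2g+1/\tau$ and $b\langle H_0,\Pi_t\rangle\le F(0)$. Consequently,

$$F(\tau)=\mathbb E_\theta\,\mathrm{tr}(H_\tau A_t\Pi_t)\le\frac1{2b}\mathbb E_\theta\langle H_\tau,A_t^2\rangle+\frac b2\langle H_0,\Pi_t\rangle\le\frac1{2b}\mathbb E_\theta\langle H_\tau,A_t^2\rangle+\frac{F(0)}2 .$$

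It follows that $F(0)\le b^{-1}\mathbb E_\theta\langle H_\tau,A_t^2\rangle+g/4+2/\tau$. Since $g=\langle H_0,\bar A_t(I-\Pi_t)\rangle+F(0)$, this bounds $g$, and hence $S$. From (5.8) we obtain

$$\mathbb E\langle\nabla w(\theta),\theta-a_t\rangle\le C\Big(\mathbb E\langle H_0,\bar A_t(I-\Pi_t)\rangle+\frac1b\,\mathbb E\langle H_\tau,A_t^2\rangle+\frac1\tau\Big).$$

Now average over $t\in[2\tau,3\tau]$. By convexity, the left-hand side becomes at least $\mathbb Ew(\theta)-\mathbb Ew(\theta^-)$. Finally, $H_\tau$ is a function of $Y_\tau$, so that

$$\int_{2\tau}^{3\tau}\mathbb E\langle H_\tau,A_t^2\rangle\,dt=\mathbb E\|H_\tau^{1/2}(a_{3\tau}-a_{2\tau})\|^2\le\mathbb E[\theta^\top H_\tau\theta]=\mathbb E[\theta^\top H_0\theta].\qquad\square$$

5.5.3. *Scalar products of diffuse matrices.* In this section a prime on a random object denotes an independent copy.

LEMMA 5. *Let $W$ be 1-diffuse, with finite range, $W\preceq I$ and $\mathrm{tr}\,W\le\Lambda$. Then $\mathbb E\langle W,W'\rangle^k\le(C\lambda^4k)^k$ for all integers $k\ge1$.*

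PROOF. (a) *$W$ is sub-Gaussian.* Let $\mathcal E$ be an event of probability at least $e^{-p}$, where $p\ge1$. Let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $\mathbb E[W\mid\mathcal E]$. Hölder's inequality gives $js_j\le e(\sqrt{jp}+p)$. Together with $s_j\le1$ and the trace bound, this yields

$$s_j\le\min\{2e\sqrt{p/j},\ \Lambda/j\},\qquad\text{so that}\qquad\sum_js_j^2\le C\lambda p .$$

Taking $\mathcal E=\{\langle W,v\rangle>s\}$, we see that $W$ satisfies the assumption of (S) in the space of symmetric matrices, with $\sigma=C\sqrt\lambda$.

(b) *One factor.* Let $Y\in\mathbb R^r$ have finite range and any joint law with $W$. Assume that $\mathbb EYY^\top=I$ and $\|Y\|^2\le e^\chi$, where $\chi\ge1$. In particular $r\le e^\chi$. We claim that

$$(5.25)\qquad a^2:=\mathbb E[\langle W,W'\rangle\langle Y,Y'\rangle^2]\le C\lambda\chi r .$$

We may assume $a>0$. Let $W_i$ be the coordinates of $W$ in an orthonormal basis and put $H_i=\mathbb E[W_iYY^\top]$, so that $a^2=\sum_i\|H_i\|^2$. Define

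$$R=\Big(\sum_iH_i^2+\frac{a^2}rI\Big)^{1/2},\qquad K_i=R^{-1}H_iR^{-1}.$$

Then $\sum_iK_i^2\preceq(r/a^2)I$, $\mathbb E\|RY\|^2=2a^2$ and $\|RY\|^2\le2a^2e^\chi$. By (S) and (K), the $L^{1+\chi}$-norm of $\|\sum_iW_iK_i\|_{\rm op}$ is at most $C\sqrt{\lambda\chi r}/a$. Hölder's inequality gives

$$a^2=\mathbb E\sum_iW_i\,Y^\top H_iY\le\mathbb E\Big[\|RY\|^2\,\Big\|\sum_iW_iK_i\Big\|_{\rm op}\Big]\le Ca\sqrt{\lambda\chi r},$$

which proves the claim.

(c) *Induction.* For a suitable $\kappa=C\lambda^3$, we show that every $Y$ as in (b) satisfies

$$\mathbb E[\langle W,W'\rangle^k\langle Y,Y'\rangle^2]\le\big(\kappa(\chi+3k\lambda)\big)^k\,r .$$

The lemma is the case $Y=1$, $\chi=1$. For $k=0$ there is equality.

Assume the bound for $k$. Choose a vector $X$ with finite range such that $\mathbb E[XX^\top\mid W,Y]=W$ and $\|X\|^2=\mathrm{tr}\,W$. A rescaled eigenvector of $W$, drawn with probability proportional to its eigenvalue, will do. The second moment matrix $\Sigma$ of $X\otimes Y$ satisfies

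$$\Sigma\preceq I,\qquad\mathrm{tr}\,\Sigma\le\Lambda r,\qquad\|\Sigma\|^2=a^2\le C\lambda\chi r .$$

For $j\ge0$, let $Y_j$ be the projection of $X\otimes Y$ on the eigenspaces of $\Sigma$ with eigenvalues in $]2^{-j-1},2^{-j}]$. Their total dimension $r_j$ satisfies

$$4^{-j}r_j\le r\min\{C\lambda\chi,\ 2^{1-j}\Lambda\}.$$

On these eigenspaces, the vector $\Sigma^{-1/2}Y_j$ satisfies the assumptions of (b) with $\chi+3\lambda+j$ in place of $\chi$. Hence

$$\mathbb E[\langle W,W'\rangle^k\langle Y_j,Y_j'\rangle^2]=\big\|\mathbb E[W^{\otimes k}\otimes Y_jY_j^\top]\big\|^2\le4^{-j}r_j\,\big(\kappa(L+j)\big)^k,$$

where $L=\chi+3(k+1)\lambda$. We have $(L+j)^k\le L^ke^{j/(3\lambda)}$. We also have $\langle X,X'\rangle\langle Y,Y'\rangle=\sum_j\langle Y_j,Y_j'\rangle$. Since $\langle W,W'\rangle\ge0$, Minkowski's inequality with the weight $\langle W,W'\rangle^k$ gives

$$\big(\mathbb E[\langle W,W'\rangle^{k+1}\langle Y,Y'\rangle^2]\big)^{1/2}\le(\kappa L)^{k/2}\sqrt r\sum_{j\ge0}e^{j/(6\lambda)}\min\{C\lambda\chi,2^{1-j}\Lambda\}^{1/2}.$$

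Splitting the sum at $j=6\lambda$ shows that it is at most $C\lambda\sqrt{\lambda\chi}\le\sqrt{\kappa L}$. This completes the induction. $\square$

The next lemma uses the subharmonicity of $\log|F|$ for entire $F$, a device familiar from hypercontractivity for holomorphic functions (see Janson [15]).

LEMMA 6. *Let $W$ be as in Lemma 5 and put $q(v)=\log\mathbb E\exp(v^\top Wv/(2\lambda^5))$. For every random vector $\theta$ with finite range,*

$$\mathbb E\,q(\theta)\le\frac{1+\mathcal K(\theta)}{2\lambda^2}.$$

PROOF. Let $F(z)=\mathbb E\exp(\lambda^{-3}z^\top Wz)$ for $z\in\mathbb C^d$, and let $\zeta=(Z+iZ')/\sqrt2$. We have $F(z)=\mathbb Ee^{X^\top z}$, where $X$ has conditional law $\mathcal N(0,2\lambda^{-3}W)$ given $W$. Gaussian integration and Lemma 5 give

$$\mathbb E|F(\zeta)|^2=\mathbb Ee^{\langle X,X'\rangle}=\mathbb E\det(I-4\lambda^{-6}WW')^{-1/2}\le\mathbb E\exp\big(4\lambda^{-6}\langle W,W'\rangle\big)\le2 .$$

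The law of $\zeta$ is invariant under multiplication by complex numbers of modulus one. The submean inequality on circles thus gives $\log|F(x)|^2\le\mathbb E\log|F(x+\zeta)|^2$. By the variational formula for entropy,

$$2\,\mathbb E\log F(\theta/\sqrt2)\le\mathbb E\log\Big|F\Big(\frac{\theta+Z+iZ'}{\sqrt2}\Big)\Big|^2\le\mathcal K(\theta)+\log2 .$$

Finally, $q(v)\le\lambda^{-2}\log F(v/\sqrt2)$ by Jensen's inequality. $\square$

5.5.4. *End of the proof.* Let $\theta$ be as in Theorem 3, with law $\pi$, and let $J=\lceil\lambda\rceil$. Starting from $\theta_0=\theta$, apply Lemma 4 repeatedly to define $W_j$ and $\theta_{j+1}=\theta_j^-$ for $0\le j<J$. By (ii), $\mathbb E\|\theta_J\|^2\le2$.

Let $\iota$ be an independent uniform index in $\{0,\dots,J-1\}$. The matrix $W=W_\iota/b$ satisfies the assumptions of Lemma 5. Let $q$ be the corresponding function of Lemma 6, so that $q\ge0$ and $q(0)=0$.

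(a) *A penalized likelihood ratio.* Define

$$\bar\pi=\tfrac12\delta_0+\tfrac12e^{-q}\pi,\qquad\phi(y)=\log\int e^{\langle v,y\rangle-\|v\|^2/2}\,d\bar\pi(v),\qquad u=\mathsf P_1\phi,$$

and put $h_j(s)=\mathbb Eu(s\theta_j)$. The function $\phi$ is convex, with $\phi\ge-\log2$ and Laplacian at most $e^\lambda$. By Jensen's inequality and (5.7),

$$u(x)\le\log\int e^{\langle v,x\rangle}d\bar\pi(v)\le C(\sqrt\eta\,\|x\|+\eta\|x\|^2).$$

Hence the $h_j$ are convex, and on $[0,2]$ they satisfy

$$-\log2\le h_j\le h_0\le Ce^\lambda,\qquad h_j(0)\le0,\qquad h_J\le C\sqrt\eta .$$

Let $Y=\theta+Z$ and let $\mathcal L$ be its density with respect to $\mathcal N(0,I)$. Then $e^{\phi(Y)}=\frac12+\frac12\mathcal L(Y)\,\mathbb E[e^{-q(\theta)}\mid Y]$. By concavity of the logarithm, $2\phi(Y)\ge\log\mathcal L(Y)-\mathbb E[q(\theta)\mid Y]$. Lemma 6 now gives

$$\mathcal K(\theta)\le2h_0(1)+\frac{1+\mathcal K(\theta)}{2\lambda^2}.$$

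Since $\mathcal K(\theta)$ is finite, the theorem will follow from $h_0(1)\le3\lambda^{-6}$.

(b) *Control of the Hessian.* For $x\in\mathbb R^d$, consider the probability

$$\nu_x(dv)=\mathbb E\big[e^{\langle v,x+Z\rangle-\|v\|^2/2-\phi(x+Z)}\big]\,\bar\pi(dv)\le2e^{\langle v,x\rangle}\,\bar\pi(dv).$$

Its mean is $\nabla u(x)$, and its second moment matrix dominates $\nabla^2u(x)$. Jensen's inequality under $\nu_x$ gives

$$\frac{\langle\nabla^2u(x),W\rangle}{2\lambda^5}\le\log2+\langle x,\nabla u(x)\rangle+\log\int e^{v^\top Wv/(2\lambda^5)}\,d\bar\pi(v).$$

The mean of the last term is at most $\log\int e^q\,d\bar\pi=0$. Taking $x=s\theta_\iota$, we obtain

$$\sum_{j<J}\mathbb E\langle\nabla^2u(s\theta_j),W_j\rangle\le2\lambda^{-10}\sum_{j<J}\big(\log2+sh_j'(s)\big).$$

Each term on the right is nonnegative, since $sh_j'(s)\ge h_j(s)-h_j(0)\ge-\log2$.

(c) *Iteration.* For $s\in[1,2]$, the function $x\mapsto u(sx)$ is the image under $\mathsf P_{1/4}$ of $x\mapsto(\mathsf P_{1-s^2/4}\phi)(sx)$, which belongs to $\mathcal C$. Apply Lemma 4(iii) to it, sum over $j$ and use (b):

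$$h_0(s)\le C\sqrt\eta+C\lambda^{-10}\sum_{j<J}\big(1+sh_j'(s)+h_j''(s)\big).$$

Let $h=\max(h_0,0)$, which is nondecreasing on $[0,2]$, and let $\delta=1/(2J)$. For $1\le s\le2-2\delta$, convexity gives

$$-\log2\le h_j'(s)\le h_j'(s+\delta)\le\frac{h(s+2\delta)+\log2}{\delta}.$$

Averaging the bound on $h_0$ over $[s,s+\delta]$ therefore yields

$$h(s)\le C\sqrt\eta+C\lambda^{-10}J\delta^{-2}\big(1+h(s+2\delta)\big)\le\lambda^{-6}\big(1+h(s+1/J)\big).$$

We iterate this $J$ times from $s=1$ and obtain $h(1)\le2\lambda^{-6}+C\lambda^{-6J}e^\lambda\le3\lambda^{-6}$. Theorem 3 is proved. $\square$
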